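\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pa{\partial}
\def\Ga{\Gamma}
\def\si{\sigma}
\def\al{\alpha}
\def\om{\omega}
\def\eps{\epsilon}
\def\Tr{{\rm Tr}}
\def\M{{\cal M}}
\def\R{{\cal R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}

{\LARGE An Exact, Gauge-Invariant RG-Flow Equation\\[2mm] without a Base Point}

\vspace*{1cm}

{\LARGE Abstract}
\end{center}

The exact, gauge-invariant renormalization-group-flow (RGF) equation of
Branchina, Meissner and Veneziano depends on a base point in field space.
We remove this dependence by replacing the Legendre transform with a
canonical transformation. The result is an exact RGF equation of one-loop
form that closes on a gauge-invariant action of a single field, for curved
field spaces and field-dependent cutoffs. For lattice gauge theories with
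any compact connected group and a link-by-link cutoff, the equation is
explicit and needs no gauge fixing, and we prove that it has a unique smooth
solution for all scales, couplings and field configurations. We also prove
that a change of action is necessary: the single-field Vilkovisky-DeWitt
(VDW) action obeys a closed RGF equation of finite order only if field space
is flat and the cutoff is covariantly constant.

\vspace*{1.5cm}

Exact renormalization group equations turn a functional integral into an
initial-value problem \cite{kw,pol}. Their most widely used form governs a
scale-dependent effective action \cite{wett,mor}. It owes its success to
three features: the action depends on one field, the equation closes on that
action, and its right-hand side is a single loop of the full propagator. In
gauge theories these features are hard to keep together, because a covariant
cutoff has to be built from a gauge field, which normally enters as a second
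argument \cite{rw}.

Branchina, Meissner and Veneziano \cite{bmv} used the geometry of Vilkovisky
and DeWitt \cite{vdw} to obtain an exact, gauge-invariant flow. Their action
$\Ga[\varphi_*,\phi]$ depends on a base point $\varphi_*$. They considered
this unavoidable, and conjectured that the single-field action
$\Ga[\phi,\phi]$ obeys no closed equation. Pawlowski \cite{paw} extended the
construction to smooth cutoffs and derived the modified Nielsen identities
that control the dependence on $\varphi_*$.

Several routes to a single field have been explored since. Safari and Vacca
\cite{sv} use a flat connection, which preserves the linearizable
symmetries. Wetterich \cite{wett2} proposed a closed gauge-invariant
equation whose exactness rests on a suitable, implicitly defined, macroscopic
field. The exact flow with a field-dependent cutoff studied by Bonanno and
Ferrero \cite{bf} contains a mismatch tensor that has to be supplied
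separately. In physics-informed flows \cite{pirg} the single-field equation
is prescribed, and part of the physics moves into a field transformation
fixed by a second functional equation. Finally, manifestly gauge-invariant
flows are known for the Wilson action \cite{mgi,gf}. They run already at
tree level, and the one-particle-irreducible version constructed for QED
\cite{gf2} contains higher functional derivatives.

In this letter we obtain an exact, gauge-invariant equation with all three
features, and no auxiliary identity or second unknown. We proceed in three
steps. The first only recasts the known scalar flow in Hamiltonian language.
The second gives the closed equation on a curved field space,
Eq.~(\ref{flow}), and proves the conjecture of \cite{bmv} for smooth cutoffs
and equations of any finite order. The third gives the explicit equation for
lattice gauge theories, Eq.~(\ref{gflow}), and establishes its global
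validity. An ultraviolet and a volume cutoff are in place throughout, so that
field space has finite dimension, and all actions and kernels are smooth. We
use DeWitt's condensed notation and display $\hbar$. The symbol $f''$ denotes
the covariant Hessian $f_{;ij}$, and inequalities between matrices are meant
for quadratic forms.

Let us start with a scalar theory. We label the scale by a parameter $t$
that grows towards the infrared, and write the cutoff as $R_t=C_t^{-1}$,
where $C_t$ increases from $C_0=0$. The usual effective action is defined by
\be\label{scal}
e^{-\Ga_t[\phi]/\hbar}=\int\frac{dx}{\sqrt{\det 2\pi\hbar C_t}}\;
e^{-\left(S[x]+\frac12(x-\phi)R_t(x-\phi)-(x-\phi)^i\Ga_{t,i}\right)/\hbar}
\ee
and satisfies \cite{wett,mor}
\be\label{wet}
\pa_t\Ga_t=\frac\hbar2\,\tilde\pa_t\ln\det\,(1+C_t\Ga_t'')\,.
\ee
Here and below $\tilde\pa_t$ is taken at fixed $\Ga_t$ and fixed derivatives
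of $\Ga_t$. The Wilson action $S_t$ is obtained instead by convolving
$e^{-S/\hbar}$ with a gaussian of covariance $\hbar C_t$. Completing the
square in (\ref{scal}) gives the known relation \cite{mor} between the two,
\be\label{leg}
S_t[\chi]=\Ga_t[\phi]+\tfrac12\,pC_tp\,,\qquad \chi=\phi+C_tp\,,\qquad
p=d\Ga_t[\phi]\,.
\ee
Eq.~(\ref{leg}) can be read as follows. A particle with Hamiltonian
$\frac12p\dot C_tp$ that leaves $\phi$ with momentum $p$ reaches $\chi$ at
time $t$, and $\frac12pC_tp$ is the action of its trajectory. This
Hamiltonian is the tree term of Polchinski's equation, whose Hamilton-Jacobi
structure is familiar \cite{bk}. Read in this way, (\ref{leg}) needs no
linear structure on field space.

We can therefore turn to a general field space $\M$, taken compact and
connected, with metric $g_{ij}$ and volume element $d\mu$. Let
$C_t^{ij}[\phi]$ be any symmetric tensor with $C_0=0$ and
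$K_t\equiv\pa_tC_t>0$. It may be, for instance, a function of a covariant
Laplacian built from $\phi$. The Wilson action is defined by
\be\label{heat}
\pa_te^{-S_t/\hbar}=\frac\hbar2\,\nabla_i\big(K_t^{ij}\nabla_je^{-S_t/\hbar}\big)\,,
\qquad S_0=S\,.
\ee
This linear equation has a unique, smooth, positive solution, and it
conserves $Z=\int d\mu\,e^{-S_t/\hbar}$. It is equivalent to
\be\label{hj}
\pa_tS_t+H_t(\chi,dS_t)=\frac\hbar2\,\nabla_i\big(K_t^{ij}S_{t,j}\big)\,,\qquad
H_t(\chi,q)=\tfrac12K_t^{ij}[\chi]\,q_iq_j\,.
\ee
Let $(\chi_t,q_t)$ solve Hamilton's equations for $H_t$ with initial data
$(\phi,p)$ at $t=0$. The solution exists for all $t$, since
$dH_t/dt=\pa_tH_t\le{\rm const}\cdot H_t$ on bounded intervals. Its action
$I_t(\phi,p)=\int_0^t(q_s\cdot\dot\chi_s-H_s)\,ds$ obeys the standard
identity
\be\label{dI}
dI=q\cdot d\chi-H_t\,dt-p\cdot d\phi
\ee
for arbitrary variations of $t$, $\phi$ and $p$.

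Now follow the trajectory that passes through $(\chi,dS_t[\chi])$ at time $t$
back to its initial point $(\phi,p)$. We call $t$ {\it regular} if the map
$\chi\mapsto\phi$ is a diffeomorphism of $\M$, and for regular $t$ we define
\be\label{def}
\Ga_t[\phi]=S_t[\chi]-I_t(\phi,p)\,.
\ee
Clearly $\Ga_0=S$. To check regularity it is enough to check that the
Jacobian vanishes nowhere. Indeed, a local diffeomorphism of $\M$ is a
covering, and a covering homotopic to the identity is onto on the fundamental
group, hence has a single sheet.

From (\ref{dI}) and $q=dS_t$ we find, varying both $t$ and $\phi$, that
$d\Ga=p\cdot d\phi+(\pa_tS_t+H_t)\,dt$. With (\ref{hj}) this gives
\be\label{rel}
p_i=\Ga_{t,i}[\phi]\,,\qquad
\pa_t\Ga_t[\phi]=\frac\hbar2\,\nabla_i\big(K_t^{ij}S_{t,j}\big)[\chi]\,.
\ee
The tree term has cancelled. To express the remaining term through $\Ga_t$,
freeze $t$ and consider the maps $T_s(\phi)=\chi_s(\phi,d\Ga_t[\phi])$. Their
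differential is
\be\label{dT}
dT_s=A_s+B_s\Ga_t''\,,
\ee
where $B_s=\pa\chi_s/\pa p$, and $A_s$ is the derivative of $\chi_s$ with
respect to $\phi$ when $p$ is parallel transported. We use orthonormal frames
carried along the trajectory, so that $\det dT_s$ is the Jacobian for $d\mu$.
At $s=t$ the point $T_s(\phi)$ moves with velocity $K_t\,dS_t$. By Liouville's
formula, the divergence of this vector field equals
$\pa_s\ln\det dT_s$ at $s=t$. We thus arrive at
\be\label{flow}
\pa_t\Ga_t[\phi]=\frac\hbar2\,\tilde\pa_t\ln\det
\Big(A_t(\phi,d\Ga_t)+B_t(\phi,d\Ga_t)\,\Ga_t''\Big)\,.
\ee
The matrices $A_t(\phi,p)$ and $B_t(\phi,p)$ are fixed by the metric and the
cutoff, and do not depend on $S$.

The argument can be reversed. Let $\Ga_t$ be any smooth solution of
(\ref{flow}) on an interval $[0,t_1]$, with $\Ga_0=S$; it is understood that
the determinant does not vanish. Then $T_t$ is a diffeomorphism, and
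(\ref{def}) defines a function $S_t$. Eq.~(\ref{dI}) gives $dS_t=q$ and
$\pa_t\Ga_t=\pa_tS_t+H_t$, and Liouville's formula turns (\ref{flow}) into
(\ref{hj}). Hence $S_t$ is the Wilson action. We conclude that {\it on any
interval $[0,t_1]$ of regular times, $\Ga_t$ is the unique solution of the
closed equation (\ref{flow}) with $\Ga_0=S$.} No information is lost on the
way. In particular
\be\label{Z}
Z=\int d\mu(\phi)\,\det\,(A_t+B_t\Ga_t'')\;e^{-(\Ga_t+I_t)/\hbar}
\ee
at every scale. Since no coordinates were chosen, $\Ga_t$ is a scalar on
$\M$, and it is invariant under every isometry that preserves $S$ and $C_t$.
For a covariant cutoff these include the gauge
transformations.\footnote{A term $-\nabla_i(b_t^ie^{-S_t/\hbar})$ in
(\ref{heat}), such as the one produced by a seed action \cite{mgi}, adds
$b_t\cdot q$ to $H_t$. The same steps then give (\ref{flow}) with the extra
term $\frac\hbar2(\nabla_ib_t^i)[\chi_t]$.}

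Where $B_t$ is invertible we may set $\R_t=B_t^{-1}A_t$ and write
\be\label{flowR}
\pa_t\Ga_t=\frac\hbar2\,\Tr\Big[\tilde\pa_t\R_t\,(\Ga_t''+\R_t)^{-1}\Big]
+\frac\hbar2\,\tilde\pa_t\ln\det B_t\,.
\ee
For $p=0$ the trajectory is at rest, and the linearized Hamilton equations
give $A_t=1$ and $B_t=C_t[\phi]$. Thus $\R_t=R_t[\phi]+O(d\Ga_t)$. In other
words, the approximation in which a field-dependent cutoff is simply inserted
into (\ref{wet}) becomes exact after a definite correction that vanishes on
shell.

For a general cutoff, all sufficiently small $t$ are regular. The loop
expansion of (\ref{flow}) can moreover be integrated, to all orders and up to
any finite $t$, in a neighbourhood of any minimum of $S$. Each order is a
quadrature over the lower ones, and the only denominator is
$\det(A_s+B_sS'')$, which at the minimum equals $\det(1+C_sS'')\ge1$ even in
the presence of zero modes. A much stronger statement will be proved below
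for gauge theories.

Before that, we show why $\Ga_t$ could not have been the VDW action. Let
$\Omega\subset\M$ be a small convex ball, on whose closure the geodesic normal
fields $\si[\phi,x]=\exp_\phi^{-1}x$ are smooth. In this argument $d\mu$ may
be any smooth positive measure and $R_k[\phi]$ any symmetric tensor. Setting
$\varphi_*=\phi$ in the smooth-cutoff action of \cite{paw} gives a functional
$V_k$ with
\be\label{V}
e^{-V_k[\phi]/\hbar}=\min_J\int_\Omega d\mu(x)\,
e^{-\left(S[x]+\frac12\si R_k[\phi]\si-J\cdot\si\right)/\hbar}\,.
\ee
The logarithm of the integral has a positive Hessian in $J$ and grows at
infinity. The minimum is therefore reached at a smooth $J_k[\phi]$, for which
$\langle\si\rangle=0$. We say that the flow {\it closes at order $r$} if
\be\label{closed}
\pa_kV_k[\phi]={\cal F}\big(\hbar,k,\phi,\{\pa^\al V_k[\phi]\}_{|\al|\le r}\big)
\ee
for all $S$ and all $\hbar>0$, where $\al$ is a multi-index. The function
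${\cal F}$ must be independent of $S$ and differentiable in its last argument.
It may depend on the metric and the cutoff in any way.

Assume (\ref{closed}), and fix $k$ and $\phi_0\in\Omega$ such that
$\dot R\equiv\pa_kR_k[\phi_0]\ne0$. Because (\ref{V}) is stationary in $J$, a
change of the bare action produces
\be
\delta V_k[\phi]=\int_\Omega d\mu\;\delta S\;e^{(E-S)/\hbar}\,,\qquad
E=V_k[\phi]+J_k[\phi]\cdot\si-\tfrac12\si R_k[\phi]\si\,.
\ee
We insert this in the linearization of (\ref{closed}). Since $\delta S$ is
arbitrary, there are numbers $a_\al$ such that, at $\phi=\phi_0$ and for all
$x\in\Omega$,
\be\label{span}
\pa_kE=\sum_{|\al|\le r}a_\al E_\al\,,\qquad
E_\al\equiv\hbar^{|\al|}e^{-E/\hbar}\,\pa_\phi^\al e^{E/\hbar}\,.
\ee
We shall take two limits in this relation, using the following remark. If
finitely many functions converge uniformly on a ball to linearly independent
continuous functions, then any uniform limit of their linear combinations is a
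linear combination of the limits. (The Gram matrix stays invertible, so the
coefficients converge.)

Use normal coordinates $x$ at $\phi_0$ and choose
\be
S[x]=j\cdot x+\tfrac12\,x\,(\Sigma^{-1}-R_k[\phi_0])\,x\,,
\ee
with arbitrary $j$ and arbitrary $\Sigma>0$. For $\phi=\phi_0$ and $J=j$ the
bracket in (\ref{V}) is $\frac12x\Sigma^{-1}x$. For nearby $(k,\phi,J)$ it
therefore has a unique, non-degenerate, interior minimum. By Laplace's method,
$-\hbar$ times the logarithm of the integral tends to the minimum value as
$\hbar\to0$, together with all its derivatives in $(k,\phi,J)$. That value is
stationary in $J$ when the minimum lies at $x=\phi$, that is for
$J=dS[\phi]$, and its Hessian in $J$ at $\phi_0$ is $-\Sigma$. The implicit
function theorem then gives $J_k\to dS$ and $V_k\to S$ near $(k,\phi_0)$, with
all derivatives. Hence, at $\phi_0$,
\be
\pa_kE\to-\tfrac12x\dot Rx\,,\qquad E_\al\to Y^\al\,,\qquad
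Y_i=\nabla_i\big(S+dS\cdot\si-\tfrac12\si R_k\si\big)\,,
\ee
where $\nabla$ acts on $\phi$. The standard expansion
$\nabla_v\si=-v+\frac13{\rm Riem}(v,x)x+O(x^3)$ yields
\be\label{Y}
Y=\Sigma^{-1}x+u(x)+O(x^3)\,,\qquad
v\cdot u(x)=\tfrac13\,j\cdot{\rm Riem}(v,x)x-\tfrac12\,x(\nabla_vR_k)x\,,
\ee
with a remainder independent of $\Sigma$. As $x\mapsto Y$ is invertible near
$0$, the monomials $Y^\al$ are linearly independent. By our remark,
$x\dot Rx$ is a polynomial in $Y$ of degree at most $r$.

For the second limit we fix a vector $v$ and put $\Sigma=1+\eps^{-1}vv^T$ and
$x=\eps z$. Then $z\dot Rz$ is a polynomial of degree at most $r$ in
$\eps^{-1}\Sigma Y$, which by (\ref{Y}) tends to
\be
y(z)=z+v\,\big(v\cdot u(z)\big)
\ee
as $\eps\to0$. This map is also invertible near $0$, so $z\dot Rz=P(y(z))$
for some polynomial $P$. Both sides are polynomials in $z$, and the identity
therefore holds for all $z$. Differentiating it along $v$ gives
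\be\label{key}
2\,v\dot Rz=\big(1+\lambda_v(z)\big)(\pa_vP)(y(z))\,,\qquad
\lambda_v(z)=\tfrac13\,j\cdot{\rm Riem}(v,z)v-v(\nabla_vR_k)z\,.
\ee
If the linear form $\lambda_v$ is not zero, $v\dot Rz$ vanishes on the
hyperplane $\lambda_v(z)=-1$. This hyperplane spans the whole space, so
$\dot Rv=0$. Thus $\lambda_v=0$ for all $v$ outside the kernel of $\dot R$,
and by continuity for all $v$.

Since $j$ is arbitrary, the two terms of $\lambda_v$ vanish separately. The
first says that all sectional curvatures are zero. The second says that
$\nabla_i(R_k)_{jl}$ is antisymmetric in $i,j$; being symmetric in $j,l$, it is
zero. We have proved that {\it if the flow of the single-field VDW action
closes at any finite order, then the Riemann tensor and $\nabla R_k$ both
vanish wherever $\pa_kR_k\neq0$.} Conversely, if both vanish throughout
$\Omega$, then (\ref{V}) is the scalar effective action in cartesian
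coordinates, and its flow closes at order two.

We now come to gauge theories. On a finite lattice $\M=\prod_\ell G$, with one
copy of a compact connected group $G$ for each link $\ell$. We give $\M$ a
bi-invariant product metric, for which gauge transformations are isometries.
The action $S$ is any smooth function on $\M$.

The construction of \cite{bmv} lives on the space of gauge orbits, and the
result just proved applies there. Take $G$ semisimple and a periodic
hypercubic lattice in $d\ge2$ dimensions. By O'Neill's formula \cite{on}, the
sectional curvature of orbit space at a generic orbit is at least
$\frac14|[\xi,\eta]|^2$, for orthonormal vectors $\xi,\eta$ orthogonal to the
orbit. Flatness would make these vectors an abelian subalgebra, with at most
${\rm rank}\,G$ dimensions per link. They span, however, at least
$(1-1/d)\dim G\ge\frac32\,{\rm rank}\,G$ dimensions per link. No smooth,
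scale-dependent cutoff can therefore close the VDW flow of such a theory at
finite order.

Our construction works directly on $\M$. Let $X_i$ be orthonormal
left-invariant vector fields, each belonging to one link. They satisfy
$[X_i,X_j]=f_{ijl}X_l$ with $f$ totally antisymmetric. We take $C_t$ equal to
a number $c_\ell(t)$ on the link $\ell$, where $c_\ell$ is smooth and
non-decreasing and $c_\ell(0)=0$. This cutoff is gauge invariant. Links with
$c_\ell=0$ are frozen, like the low modes of \cite{bmv}, and links with
$\dot c_\ell>0$ form the shell. It does no harm that $K$ is only
semi-definite: (\ref{heat}) is still uniquely solved by convolution with heat
kernels on $G$, and the trajectories are geodesics on each link. In the frame
$X_i$ the momentum is constant, and
\be\label{traj}
\chi=\phi\,e^{Cp}\,,\qquad I=\tfrac12\,pCp\,.
\ee

Define the antisymmetric matrix $\beta=\frac12{\rm ad}_p$, with entries
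$\beta_{ij}=-\frac12f_{ijl}p_l$, and
\be\label{AB}
\om=\sqrt{-\beta^2}\,,\qquad A=\cos C\om\,,\qquad B=\frac{\sin C\om}{\om}\,,\qquad
O=e^{-C\beta}=A-\beta B\,.
\ee
These matrices are block diagonal in the links and commute with each other and
with $K$. The last three are smooth in $p$, and $O$ is a rotation. If
$p_i=X_if$ for some function $f$, then $X_iX_jf=(f''-\beta)_{ij}$, so that a
displacement $\xi$ changes $p$ by $(f''+\beta)\xi$. The formula for the
derivative of the exponential, applied to (\ref{traj}) with $p=d\Ga_t$, gives
\be\label{jac}
\chi^{-1}\delta\chi=O^2\xi+OB\,(\Ga_t''+\beta)\xi=O\,(A+B\Ga_t'')\,\xi\,.
\ee
Since $\det O=1$, Eq.~(\ref{flow}) becomes
\be\label{gflow}
\pa_t\Ga_t=\frac\hbar2\,\tilde\pa_t\ln\det\Big(\cos C_t\om+
\frac{\sin C_t\om}{\om}\;\Ga_t''\Big)\,,\qquad
\om^2=-\tfrac14\big({\rm ad}_{\,d\Ga_t}\big)^2\,.
\ee
This is the gauge-invariant RGF equation we were looking for. It has the form
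(\ref{flowR}) with $\R_t=\om\cot C_t\om$, and reduces to (\ref{wet}) when $G$
is abelian.

It remains to show that every $t$ is regular. From now on $p_i=X_iS_t$ and
$h=S_t''$ are regarded as functions of $t$ and $\chi$. Replacing $C$ by $-C$
in (\ref{jac}), we see that the map $\chi\mapsto\phi=\chi e^{-Cp}$ has
differential
\be\label{back}
O^{-1}(A-Bh)\,.
\ee
Maps and Jacobians of this kind are familiar in optimal transport \cite{cms},
and a similar map is used for denoising on manifolds \cite{jss}. For $C=t$,
Hamilton's matrix Harnack inequality \cite{ham} gives $h\le1/t$. This is not
enough, since we need $h<\om\cot t\om$ and must also keep $t\om$ below $\pi$.
We shall use Hamilton's method, the maximum principle, with a barrier that
depends on $p$.

First we derive the evolution of $p$ and $h$. Let $K_l$ be the diagonal
entries of $K$, and
\be
L=\pa_t-\frac\hbar2\sum_lK_lX_l^2+\sum_lK_l\,p_lX_l\,.
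\ee
The Laplacian of each link commutes with every $X_i$, and
$\sum_{l,n}K_lf_{iln}p_lp_n=0$. Applying $X_j$ to (\ref{hj}) therefore gives
$Lp_j=0$. Applying $X_i$ to this equation, and writing
$m_{ij}=X_ip_j=(h-\beta)_{ij}$, we get $Lm+mKm+2\beta Km=0$, where the last
term comes from $[X_i,X_l]$. As $L\beta=0$ and $m+2\beta=m^T$, the result is
\be\label{Lh}
Lp=0\,,\qquad Lh=-(h-\beta)^TK(h-\beta)\,.
\ee

Next we construct the barrier. Let $\kappa_0\ge0$ be the largest eigenvalue of
$S''$ on $\M$, choose $\kappa>\kappa_0$, and set
\be\label{F}
D=A+\kappa B\,,\qquad F=(\kappa A-\om^2B)\,D^{-1}\,.
\ee
Call $(C,p)$ {\it admissible} if $C\om<\pi$ and $D>0$. This condition is open,
holds for $C=0$, and implies $0\le B\le C$. It is preserved when any $c_\ell$
is lowered: an eigenvalue $w$ of $\om$ with $0<cw<\pi$ gives the eigenvalue
$(\kappa+w\cot cw)\sin(cw)/w$ of $D$, and the first factor grows as $c$
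decreases, while $w=0$ gives $1+\kappa c$. On each link, with $c=c_\ell$, we
have $F=D^{-1}\pa_cD$ and $\pa_c^2D=-\om^2D$. Together with $A^2+\om^2B^2=1$,
this yields
\be\label{ric}
\pa_cF=-F^2-\om^2\,,\qquad F|_{c=0}=\kappa\,,\qquad A-BF=D^{-1}\,.
\ee

The essential property of $F$ is that it is concave in $p$. To see this,
consider one link and any path $y(s)$, $0\le s\le c$, in its Lie algebra, with
$y(c)=v$. Integrating $\frac{d}{ds}\,(yF(s)y)$ with the help of (\ref{ric})
gives
\be\label{index}
\kappa|y(0)|^2+\int_0^c\big(|y'|^2-|\beta y|^2\big)ds
=vF(c)v+\int_0^c|y'-Fy|^2ds\,.
\ee
Thus $vF(c)v$ is the minimum of the left-hand side over such paths. For each
path that side is concave in $p$, because $\beta$ is linear in $p$, and a
minimum of concave functions is concave. (This property is the analogue of the
non-negative cross-curvature condition of optimal transport \cite{mtw}.)

We evaluate $F$ on $(C_t,p)$ and apply $L$. The terms containing $\pa F/\pa p$
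cancel because $Lp=0$. Those containing $\pa^2F/\pa p^2$ are non-negative by
concavity. With $N=F-\beta$ and (\ref{ric}) we are left with
$LF\ge-K(F^2+\om^2)=-N^TKN$. By (\ref{Lh}), the difference $Q=F-h$ then obeys
\be\label{LQ}
LQ\ \ge\ (N-Q)^TK(N-Q)-N^TKN\ \ge\ -QKN-N^TKQ\,.
\ee

Suppose that $(C_t,p)$ is admissible on $[0,t_1]\times\M$, and let $\nu$ bound
$\|KN\|$ there. Initially $Q=\kappa-S''>\eps$ for some $\eps>0$. We claim that
$Q>\delta(t)\equiv\eps\,e^{-(2\nu+1)t}$ up to $t_1$. Otherwise there would be
a first time, a point and a unit vector $v$ with $Qv=\delta v$. Keep the
components of $v$ constant. At that point $vQv-\delta$ has a minimum on $\M$
and a non-positive time derivative, so $L(vQv)\le-(2\nu+1)\delta$. But
(\ref{LQ}) gives $L(vQv)\ge-2\nu\delta$, a contradiction. Hence $Q>0$ for as
long as admissibility holds.

Admissibility, in turn, cannot fail at a first time $t_*$. Since $S_t$ is
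smooth, $\|h\|$ is bounded by some $M$ on $[0,t_*]\times\M$. For $t<t_*$ we
have $F>h\ge-M$, and the last relation in (\ref{ric}) gives
$0<D^{-1}\le1+MC$. By continuity, $D>0$ and $C\om\le\pi$ at $t_*$. An
eigenvalue $\pi$ of $C\om$ would give the eigenvalue $-1$ of $D$, so $(C,p)$ is
still admissible at $t_*$. Admissibility and $Q>0$ therefore hold for all $t$.

Regularity now follows from (\ref{back}) and
\be
A-Bh=D^{-1}+BQ=D^{-1}(1+DBQ)\,,
\ee
since the eigenvalues of $DBQ$ are non-negative. We also obtain bounds on the
inverse propagator. The differentials (\ref{jac}) and (\ref{back}) are inverse
to each other, so that, when all $c_\ell>0$,
\be
O\,(\Ga_t''+\R_t)\,O^{-1}=\big(BD^{-1}+BQB\big)^{-1}\,.
\ee
The right-hand side lies between $0$ and $DB^{-1}=\kappa+\R_t$, and we can let
$\kappa\to\kappa_0$.

Finally, let $c_\ell\to\infty$ on a set ${\cal S}$ of links, with $c_\ell=0$ on
the others. The heat kernel on $G$ approaches a constant exponentially fast,
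together with its derivatives. Hence $S_t$ tends uniformly to
\be\label{end}
S_{\cal S}=-\hbar\ln\int\prod_{\ell\in{\cal S}}dU_\ell\;e^{-S/\hbar}\,,
\ee
where $dU$ is the normalized Haar measure, and
$I=\frac12\sum_\ell c_\ell|p_\ell|^2\to0$. The points $\chi$ and $\phi$ differ
only on ${\cal S}$, on which $S_{\cal S}$ does not depend. By (\ref{def}),
$\Ga_t$ has the same limit.

We can now state our main result. {\it For every compact connected group, every
finite lattice, every smooth action $S$ and every $\hbar>0$,
Eq.~(\ref{gflow}) has a unique smooth solution with $\Ga_0=S$, defined on the
whole of $\M$ for all $t\ge0$. It is gauge invariant if $S$ is. When all
$c_\ell>0$ it satisfies
\be\label{bound}
0<\Ga_t''+\R_t\le\kappa_0+\R_t\,.
\ee
It converges uniformly to (\ref{end}) when $c_\ell\to\infty$ on ${\cal S}$ and
the other links are kept frozen.}

The lower bound in (\ref{bound}) holds in all directions, including those along
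the gauge orbits. The full propagator thus exists without gauge fixing or
projectors, and the question of Gribov copies does not arise. For Wilson's
plaquette action $\kappa_0$ is bounded independently of the volume. Sigma models
with target $G/H$ are included, by placing $G$ on the sites and treating $H$
as a gauge group.

The limit (\ref{end}) gives access to the physics. If ${\cal S}$ contains all
links and $S$ contains sources for gauge-invariant operators, the flow ends on
$-\hbar\ln Z$, which generates their connected correlation functions. One may
also add to $\M$ the links $U'$ of a coarser lattice, and to $S$ any smooth
gauge-invariant blocking term $\Theta$ with $\int dU'e^{-\Theta/\hbar}=1$. If
${\cal S}$ is the set of fine links, the flow then ends on the exact block-spin
action for that averaging prescription.

Two checks are easily made. For a single $SU(2)$ variable on the unit
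three-sphere, take $C=t$ and let $\Ga_t$ depend only on the polar angle
$\theta$. The Hessian has eigenvalues $\Ga_{,\theta\theta}$ and, twice,
$\Ga_{,\theta}\cot\theta$. The corresponding eigenvalues of $\om$ are $0$ and
$|\Ga_{,\theta}|$. Eq.~(\ref{gflow}) reduces to
\be
\pa_t\Ga=\frac\hbar2\left[\frac{\Ga_{,\theta\theta}}{1+t\,\Ga_{,\theta\theta}}
+2\,\Ga_{,\theta}\cot(\theta+t\,\Ga_{,\theta})\right].
\ee
The bracket is the radial Laplacian of $S_t$ at $\chi=\theta+t\,\Ga_{,\theta}$,
as (\ref{rel}) requires.

At one loop, on any lattice, (\ref{gflow}) integrates to
$\Ga_t=S+\frac\hbar2\ln\det(A+BS'')$. Take $C=t$ and evaluate (\ref{Z}) around
a non-degenerate orbit of minima of $S$ with finite stabilizer. The
classical exponent $S+I$ has Hessian $S''(1+tS'')$ there. The three factors of
$\det(1+tS'')$, from the Jacobian, from $\Ga_t$ and from the gaussian integral,
carry the powers $1$, $-\frac12$ and $-\frac12$, and cancel. Up to a constant,
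the free energy associated with the orbit is
\be
S+\frac\hbar2\ln\frac{\det_\perp S''}{\det\gamma}\,,
\ee
where $\gamma$ is the metric on the orbit and $\det_\perp$ is taken
orthogonally to it. This is the on-shell value of the one-loop action of
\cite{bmv,ft}.

The base point can thus be eliminated, provided one gives up the VDW action
itself and lets the cutoff depend on $d\Ga_t$. Several questions remain open.
We have proved global regularity for the link-by-link cutoff; for a general
covariant kernel, Eq.~(\ref{flow}) is exact as long as $t$ stays regular, and we
do not know for which kernels this is always so. Our obstruction for the VDW
action leaves room for equations that are non-local in field space. We have
also not addressed the continuum limit, where the last term of (\ref{flowR})
will need to be renormalized along with the first. Since (\ref{gflow}) is not
accompanied by any modified Ward or Nielsen identity, gauge-invariant
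truncations in terms of Wilson loops are a natural way to begin that study.

\end{document}
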